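# The minimax ℓ₁ rate of stochastic nonconvex optimization is attained by RMSProp

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Dong and Lin bounded the average ℓ₁ gradient norm of RMSProp with leading term $\tilde O((dL\|\sigma\|_1^2\Delta/T)^{1/4})$. We replace $dL\|\sigma\|_1^2$ by $L(\sum_i\sigma_i^{2/3})^3$, which is never larger and can be $d$ times smaller. We also remove the logarithms and the burn-in, and allow coordinatewise smoothness. We then prove a matching lower bound for all randomized algorithms in every dimension $d\ge20$, provided the noise is not concentrated on fewer than 20 coordinates. This settles their conjecture on the factor $\sqrt d$. The main tool is an $\Omega(\varepsilon^{-4})$ lower bound with Gaussian noise in the fixed dimension 20.

## 1. Setting and results

Fix $L_1,\dots,L_d>0$, $\sigma_1,\dots,\sigma_d\ge0$, $\Delta>0$ and $T\ge2$. Let $\|x\|_{\mathbf L}^2=\sum_iL_ix_i^2$, with dual norm $\|\cdot\|_{\mathbf L}^*$. We assume:

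- **(A1)** $\|\nabla f(x)-\nabla f(y)\|_{\mathbf L}^*\le\|x-y\|_{\mathbf L}$ for all $x,y$, and $f(x^1)-\inf f\le\Delta$.
- **(A2)** Given the past, the stochastic gradient $g^k$ has mean $\nabla f(x^k)$, and its $i$th coordinate has variance at most $\sigma_i^2$.

The case $L_i\equiv L$ is the setting of [1]. With $m^0=0$, $\beta=1-1/T$ and $\theta\in[0,1)$, consider the coordinatewise iteration

$$v^k=\beta v^{k-1}+(1-\beta)(g^k)^2,\qquad m^k=\theta m^{k-1}+(1-\theta)\frac{g^k}{(v^k)^p},\qquad x^{k+1}=x^k-\eta m^k .$$

For $p=1/2$ this is RMSProp with momentum, exactly as in [1]. Put

$$\mathcal E_T=\frac1T\sum_{k=1}^T\mathbb E\|\nabla f(x^k)\|_1,\qquad \Lambda=\sum_iL_i,\qquad S=\sum_i(L_i\sigma_i^2)^{1/3},$$

$$\Psi=\Big(\frac{\Lambda\|\sigma\|_1^2\Delta}{T}\Big)^{1/4}+\sqrt{\frac{\Lambda\Delta}T},\qquad \Phi=\Big(\frac{S^3\Delta}{T}\Big)^{1/4}+\sqrt{\frac{\Lambda\Delta}T}.$$

A bar means that $L_i$ is replaced by $\bar L_i=L_i/(1-\theta)$. The letters $c,C$ denote positive absolute constants.

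### Previous results

**Upper bounds.** To our knowledge, the best rate previously proved for adaptive or sign methods on this class is $\Psi$.

- Li, Dong and Lin [1] proved $\tilde O(\Psi)$ for RMSProp with $L_i\equiv L$, after a burn-in. For AdamW they obtained a log-free bound with $\sqrt d\|\sigma\|_2$ in place of $\|\sigma\|_1$ [2].
- Jiang, Maladkar and Mokhtari [3] proved $\tilde O(\Psi+\|\sigma\|_1T^{-1/4})$ for AdaGrad.
- Kim and Fan [4] proved $O(\Psi)$ for large $T$, for Adam with a coordinatewise $\varepsilon$ tuned from the $L_i$ and $\sigma_i$. The minibatch SignSGD bound of Tao, Yu and Zhang [5] also gives $O(\Psi)$.

**Lower bounds.** The stochastic ℓ₁ lower bounds in [3, 5] concern particular algorithms. The quantity $S$ appears in the AdaGrad-specific bound of [3], which matches their upper bound only for special profiles. The ℓ₂ bound of Arjevani et al. [6] covers all algorithms, but its dimension grows polynomially with $T$.

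In [1] it is conjectured that $\sqrt d\,(\|\sigma\|_2^2L\Delta/T)^{1/4}$ is a lower bound for adaptive methods. In [2] it is conjectured that $\Psi$, with $L_i\equiv L$, is a lower bound for all first-order methods.

### New results

**Theorem 1 (upper bounds).** Assume (A1) and (A2), and write $v_i^0=s_i^2$ with $s_i>0$.

**(a)** Let $p=1/2$. For every $\eta>0$ and every initialization,

$$\mathcal E_T\le8W+2\sqrt{W(\|s\|_1+2\|\sigma\|_1)},$$

where

$$W=\frac\Delta{\eta T}+\sum_ic_i\ln\frac{\max(s_i,64c_i)^2+16\sigma_i^2}{s_i^2},\qquad c_i=\eta\bar L_i+\frac{\sigma_i^2}{Ts_i}.$$

**(b)** Let $p=1/2$ and $\mu_i=128\bar L_i+(\bar L_i\sigma_i^2)^{1/3}\sqrt{\bar ST/\Delta}$. Take $s_i=\eta\mu_i$, with any

$$\eta\ge\max\Big\{\max_i\frac{\sigma_i}{\mu_i},\ \max_i\frac{\sigma_i}{\sqrt{T\mu_i\bar L_i}},\ \sqrt{\frac{\Delta}{T\|\mu\|_1}}\Big\}.$$

Then $\mathcal E_T\le C\bar\Phi$ for every $T\ge2$.

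**(c)** Let $p=1/3$, $L_i\equiv L$ and $\Sigma=\sum_i\sigma_i^{2/3}>0$. Take $\eta=\sqrt{\Delta/(\bar L\Sigma T)}$ and the common initialization $s_i^{2/3}=\Sigma/d+192\eta\bar L$. Then $\mathcal E_T\le C\bar\Phi$ whenever $T\ge d^2\|\sigma\|_2^4/(\Sigma^3\bar L\Delta)$.

Hölder's inequality gives $S^3\le\Lambda\|\sigma\|_1^2$, with equality only when $\sigma$ is proportional to $(L_i)$. Thus $\Phi\le\Psi$. If $L_i\equiv L$ and the noise is spread equally over $k$ coordinates, the $\varepsilon^{-4}$ term of the iteration complexity improves by the factor $d/k$.

As in [1, 4], the tuning in (b) uses the individual $\sigma_i$, and the initialization acts as a diagonal preconditioner. Part (c) shows that scalar hyperparameters suffice if the square root is replaced by a cube root.

In the lower bounds, an *algorithm* is any randomized procedure that makes $T$ adaptive queries, receives a fresh stochastic gradient at each, and outputs a point $\hat x$.

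**Theorem 2 (fixed dimension).** For all $L,\Delta>0$, $\sigma\ge0$ and $T\ge1$, there is a random $f:\mathbb R^{20}\to\mathbb R$, with $L$-Lipschitz gradient and $f(0)-\inf f\le\Delta$, such that every algorithm using the oracle $\nabla f(x)+\mathcal N(0,\sigma^2I)$ satisfies

$$\mathbb E\|\nabla f(\hat x)\|_2\ge c\min\Big\{\sqrt{L\Delta},\ \Big(\frac{\sigma^2L\Delta}T\Big)^{1/4}+\sqrt{\frac{L\Delta}T}\Big\}.$$

Let $\mathcal R_T$ be the infimum over algorithms of the worst-case value of $\mathbb E\|\nabla f(\hat x)\|_1$ under (A1) and (A2), with $x^1=0$.

**Theorem 3 (minimax rate).** Let $d\ge20$ and $T\ge(S/\Delta)\max_i(\sigma_i/L_i)^{4/3}$. Suppose that either

1. $L_i\equiv L$, and the 19 largest terms of $\sum_i\sigma_i^{2/3}$ make up at most 95% of the sum; or
2. the coordinates split into groups of size at least 20, within each of which $L_i$ and $\sigma_i$ vary by at most a factor 2.

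Then $c\Phi\le\mathcal R_T\le C\Phi$.

For equal $\sigma_i$ and $L_i\equiv L$, this gives

$$\mathcal R_T\asymp\sqrt d\,\Big(\frac{\|\sigma\|_2^2L\Delta}T\Big)^{1/4}+\sqrt{\frac{dL\Delta}T}\qquad\text{for all }d\ge20,\ T\ge\frac{\|\sigma\|_2^2}{L\Delta}.$$

This proves the conjecture of [1], for all algorithms. It also proves the conjecture of [2] for equal $\sigma_i$, while Theorem 1 shows that $\Psi$ is not a lower bound for general profiles.

Some restriction on the dimension is necessary, since randomized algorithms beat gradient descent in dimensions one and two [7, 8]. We have not optimized the number 20 or the constants. We claim no matching lower bound for profiles dominated by fewer than 20 coordinates.

## 2. Proof of Theorem 1

We use the auxiliary momentum sequence from [1], the integral bound from [9], telescoping of reciprocal denominators as in [10], and a final Cauchy–Schwarz step as in [3]. Since $v_i^k\ge\beta^ks_i^2$, induction shows that all iterates and gradients are square integrable. Define $X_i,Y_i\ge0$ and $V_i$ by

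$$X_i^2=\frac1T\sum_k\nabla_if(x^k)^2,\qquad Y_i^2=\frac1T\sum_k(g_i^k-\nabla_if(x^k))^2,\qquad V_i=s_i^2+4(X_i+Y_i)^2.$$

Let $A=\sum_i\mathbb E[X_i^2/V_i^p]$ and $Z=\sum_i\mathbb EX_i$. Then $\mathbb EY_i^2\le\sigma_i^2$, and Cauchy–Schwarz gives

$$\mathcal E_T\le Z,\qquad Z^2\le A\sum_i\mathbb EV_i^p.\tag{1}$$

**Lemma 1.** For $0<p\le1/2$,

$$A\le\frac{2\Delta}{\eta T}+2\sum_i\mathbb E\Big[\frac{\sigma_i^2}T\big(s_i^{-2p}-V_i^{-p}\big)+\eta\bar L_i\int_{s_i^2}^{V_i}w^{-2p}\,dw\Big].$$

*Proof.* Let $u^k=g^k/(v^k)^p$ and $z^k=x^k-\frac{\theta\eta}{1-\theta}m^{k-1}$. Then $z^1=x^1$ and $z^{k+1}=z^k-\eta u^k$. By (A1),

$$f(z^{k+1})\le f(z^k)-\eta\langle\nabla f(x^k),u^k\rangle+\frac{\theta\eta^2}{1-\theta}\|m^{k-1}\|_{\mathbf L}\|u^k\|_{\mathbf L}+\frac{\eta^2}2\|u^k\|_{\mathbf L}^2.$$

Convexity gives $\sum_k\|m^k\|_{\mathbf L}^2\le\sum_k\|u^k\|_{\mathbf L}^2$. Summing and using Cauchy–Schwarz,

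$$\eta\sum_k\langle\nabla f(x^k),u^k\rangle\le\Delta+\eta^2\sum_{k,i}\bar L_i(u_i^k)^2.\tag{2}$$

Fix a coordinate, drop its index, and write time as a subscript. Let $h_k$ be the true partial derivative and $\mathbb E_k$ the expectation given the past. Put $\psi_k=(\beta v_{k-1})^{-p}$ and $D_k=\psi_k-v_k^{-p}\in[0,\psi_k]$. Then

$$|h_k\mathbb E_k[g_kD_k]|\le|h_k|\sqrt{(h_k^2+\sigma^2)\,\psi_k\,\mathbb E_kD_k}\le\tfrac12h_k^2\psi_k+\tfrac12(h_k^2+\sigma^2)\mathbb E_kD_k.$$

Since $u_k=g_k(\psi_k-D_k)$, it follows that

$$\mathbb E_k[h_ku_k]\ge\tfrac12\mathbb E_k\big[h_k^2v_k^{-p}-\sigma^2D_k\big].\tag{3}$$

The sequence $w_k=\beta^{-k}v_k=s^2+\frac1T\sum_{j\le k}\beta^{-j}g_j^2$ is nondecreasing. As $\beta^T\ge1/4$, we have $v_k\le w_k\le V$. Moreover,

$$D_k=\beta^{-kp}(w_{k-1}^{-p}-w_k^{-p}),\qquad u_k^2=T\beta^{k(1-2p)}(w_k-w_{k-1})w_k^{-2p}.$$

Hence $\sum_kD_k\le2(s^{-2p}-V^{-p})$ and $\sum_ku_k^2\le T\int_{s^2}^Vw^{-2p}dw$. Insert these bounds and (3) into the expectation of (2). ∎

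**Part (a).** Since $s_i^{-1}-V_i^{-1/2}\le s_i^{-1}\ln(V_i/s_i^2)$, Lemma 1 gives

$$A\le\frac{2\Delta}{\eta T}+2\sum_ic_i\,\mathbb E\ln(V_i/s_i^2).$$

Put $r_i=\max(s_i,64c_i)$. If $X_i\le Y_i$, then $V_i\le r_i^2+16Y_i^2$. Otherwise $V_i\le r_i^2+16X_i^2$, and we apply $\ln(1+a)\le a/\sqrt{1+a}$ with $a=16X_i^2/r_i^2$. In both cases,

$$\ln\frac{V_i}{s_i^2}\le\ln\frac{r_i^2+16Y_i^2}{s_i^2}+\frac{16X_i^2}{r_i\sqrt{V_i}}.$$

Jensen's inequality now gives $A\le2W+A/2$, so $A\le4W$. By (1), $Z^2\le4W(\|s\|_1+2\|\sigma\|_1+2Z)$, which implies (a).

**Part (b).** The conditions on $\eta$ give $\sigma_i\le s_i$ and $c_i\le2\eta\bar L_i\le s_i/64$. Therefore

$$W\le\frac\Delta{\eta T}+\frac{32}\eta\sum_i\frac{\bar L_i\sigma_i^2}{\mu_i^2}\le\frac{33\Delta}{\eta T}.$$

Part (a) and the last condition on $\eta$ yield $\mathcal E_T\le C\sqrt{\Delta\|\mu\|_1/T}$. Finally, $\Delta\|\mu\|_1/T=128\bar\Lambda\Delta/T+\sqrt{\bar S^3\Delta/T}$.

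**Part (c).** The integral in Lemma 1 equals $3(V_i^{1/3}-s_i^{2/3})$. If $X_i\le Y_i$, this is at most $8Y_i^{2/3}$. Otherwise it is at most

$$\frac{3(V_i-s_i^2)}{V_i^{2/3}}\le\frac{48X_i^2}{s_i^{2/3}V_i^{1/3}}.$$

With $a=\sqrt{\bar L\Sigma\Delta/T}$, we obtain $A\le18a+2d\|\sigma\|_2^2/(T\Sigma)+A/2$. The condition on $T$ gives $A\le40a$. Subadditivity and Jensen's inequality give

$$\sum_i\mathbb EV_i^{1/3}\le3\Sigma+192d\eta\bar L+2d^{1/3}Z^{2/3}.$$

Let $\Phi_1,\Phi_2$ be the two terms of $\bar\Phi$. Then $a\Sigma=\Phi_1^2$, $ad\eta\bar L=\Phi_2^2$ and $ad^{1/3}=(\Phi_1\Phi_2)^{2/3}$. So (1) gives $Z^2\le C(\bar\Phi^2+\bar\Phi^{4/3}Z^{2/3})$, and hence $Z\le C\bar\Phi$. ∎

**Remark.** Part (a) also improves the main theorem of [1] at its own tuning: $\eta=\gamma/\sqrt{dT}$, $s_i^2=\lambda\max\{\sigma_i^2,1/(dT)\}$, $\lambda\le1$ and $T\ge e^2/\lambda$. There $c_i/s_i\le1+\bar L\gamma/\sqrt\lambda$, so $\mathcal E_T\le C\big((d/T)^{1/4}\sqrt{\Gamma\|\sigma\|_1}+\Gamma\sqrt{d/T}\big)$ with

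$$\Gamma=1+\frac\Delta\gamma+\Big(\bar L\gamma+\frac{\|\sigma\|_1}{\sqrt{\lambda dT}}\Big)\ln\frac{2+\bar L\gamma}\lambda.$$

The logarithm no longer involves $T$ or $\min_i\sigma_i$, and $(1-\theta)^{-3/2}$ becomes $(1-\theta)^{-1}$.

## 3. A hard function on $\mathbb R^{20}$

The notation of Sections 3 and 4 is independent of Section 2. Write points as $(t,y)\in\mathbb R\times\mathbb R^{19}$, call $t$ *time*, and let $|\cdot|$ be the Euclidean norm.

We hide a descending tube along a random path, as in earlier low-dimensional lower bounds [11, 12]. In a smooth function a deep tube must be wide, so it can be followed in long strides. To prevent this we surround it with nested terraces, each fixed before the path inside it is drawn. The tube is then shallow relative to its surroundings most of the time.

### 3.1 Scales and blocks

Let $N_0$ be a sufficiently large absolute constant, and let $N\ge N_0^{5/4}$ be real. Choose an integer $h\ge1$ and $k_0\in[N_0,N_0^{5/4})$ so that the recursion $k_{j+1}=k_j^{5/4}$ gives $k_h=N$. Set

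$$\rho_j=k_j^{5/8}=\sqrt{k_{j+1}},\qquad \ell_j=k_j^{3/4},\qquad \kappa_j=k_j^{-7/32},\qquad e_j=k_j^{63/64}.$$

In the chain

$$1\ll\rho_j\ll\ell_j\ll\kappa_je_j\ll\kappa_jk_j=\rho_{j+1}\ll\ell_{j+1}\ll e_j\ll k_j,\tag{4}$$

each $\ll$ is a ratio of at least $k_j^{1/64}\ge100$. Indeed, the exponents of $k_j^{1/64}$ are $0,40,48,49,50,60,63,64$.

A *block* $v$ of level $j\le h$ is an interval $[a_v,b_v)$ of length $k_j$. The top block is $o=[N,2N)$, of level $h$. A block of level $j\ge1$ has $\lfloor(k_j-3e_j)/k_{j-1}\rfloor$ children. These are consecutive blocks of level $j-1$, the first starting at $a_v+e_j$. They all end by the time $\tau_v:=b_v-2e_j$.

The *lifetime* of $v$ is $[a_v,b_v-e_j]$, its *transit* is $[b_v-e_j,b_v]$, and its *radius* is $R_v(t)=\kappa_j(t-a_v)$. Transits are pairwise disjoint. Blocks of level 0 are *leaves*. Their number $n$ satisfies

$$n\ge\frac N{k_0}\prod_{j=1}^h\big(1-4k_j^{-1/64}\big)\ge\frac N{2k_0}\ge cN.\tag{5}$$

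We give $o$ a formal parent $*$ of level $h+1$. It has $a_*=0$, lifetime $[0,\infty)$, $R_*(t)=t$, $\tau_*=\infty$, and no transit.

### 3.2 The path

For $v\ne*$, let the $\xi_v$ be independent and uniform on the unit ball of $\mathbb R^{19}$. Set $p_*=0$. If $v$ has level $j$ and parent $w$, its *target* is

$$q_v=p_w+\ell_{j+1}\xi_v.$$

Its *entry* $p_v$ is $p_w$ if $v$ is a first child, and otherwise is the target of the preceding sibling.

The continuous path $\gamma:\mathbb R\to\mathbb R^{19}$ starts at 0 and moves only during transits. During the transit of $v$,

$$\gamma(t)=(1-\phi)\,\gamma(b_v-e_j)+\phi\,q_v,\qquad \phi=3s^2-2s^3,\qquad s=\frac{t-b_v+e_j}{e_j}.$$

Thus $\gamma=p_v$ on $[a_v,a_v+e_j]$.

We claim that $|\gamma-p_v|\le2\ell_j$ during the lifetime of a level-$j$ block $v$, including $*$. This is clear for leaves. In general, the children's entries and targets lie within $\ell_j$ of $p_v$. By induction, during a child's lifetime the path stays within $2\ell_{j-1}\le\ell_j$ of that child's entry. Transits follow line segments, so the claim follows.

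In particular, a level-$j$ transit covers distance at most $3\ell_{j+1}$. With (4), we obtain

$$|\gamma'|\le1,\qquad |\gamma''|\le1/\rho_j\ \text{ in level-}j\text{ transits},\tag{6}$$

$$|\gamma(t)-p_v|\le R_v(t)/2\quad\text{throughout the lifetime of }v.\tag{7}$$

For (7), the left side is zero until time $a_v+e_j$, and afterwards $R_v\ge\kappa_je_j\ge4\ell_j$. For $v=*$, it is zero until time $N\ge4\ell_{h+1}$.

### 3.3 Tube and terraces

At a point $(t,y)$ write $r=|y-\gamma(t)|$ and $\delta_v=(|y-p_v|-R_v(t))_+$. Define the *tube* $P$ and the *terraces* $Q_v$, including $Q_*$, by

$$P=-t+(t-\tau_o)_+^2+r^2,\qquad Q_v=-t+2(t-a_v)+1+(t-\tau_v)_+^2+\delta_v^2.$$

The tube is defined everywhere. The terrace $Q_v$ is defined only for $t$ in the lifetime of $v$. Let $F$ be the pointwise minimum of these finitely many *pieces*. A piece is *active* where it equals $F$.

**Lemma 2.** Let $v\ne*$ have level $j$, and let $t\in[a_v,b_v]$. At $(t,y)$ the following hold.

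- **(a)** If $P$ is active, then $r\le2\rho_j$ and $|\nabla P|\le13\rho_j$.
- **(b)** If $Q_v$ is active, then $r\le2\rho_{j+1}$, $t\le\tau_v+2\rho_j$ and $|\nabla Q_v|\le13\rho_j$.
- **(c)** If $r\le\ell_{j+1}$, then $\nabla Q_w=(1,0)$ for every proper ancestor $w$ of $v$.

*Proof.* Every proper ancestor $w$ has $t\le\tau_w$ and $R_w(t)\ge2\ell_{j+1}$. By (7), $\delta_w\le(r-\ell_{j+1})_+$, which proves (c). For the parent $w$ we also have $t-a_w\le k_{j+1}=\rho_j^2$. Hence

$$F+t\le3\rho_j^2+(r-\ell_{j+1})_+^2.$$

In case (a), let $\alpha=(t-\tau_o)_+$ and $\delta=r$. In case (b), let $\alpha=(t-\tau_v)_+$ and $\delta=\delta_v$. In both cases $r\le\delta+\frac32\rho_{j+1}$; for (b) this uses (7) and $R_v\le\rho_{j+1}$. By (4), activity therefore implies

$$\alpha^2+\delta^2\le3\rho_j^2+(\delta-2\rho_j)_+^2.$$

This is impossible if $\delta>2\rho_j$, so $\alpha,\delta\le2\rho_j$. The bounds on $r$ and $t$ follow. The gradient has norm at most $1+2\alpha+4\delta\le13\rho_j$. ∎

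**Lemma 3.** The function $F(z)-6|z|^2$ is concave.

*Proof.* No terrace is active at an endpoint of its lifetime. Indeed, $Q_v=P+1$ at $t=a_v$, and Lemma 2(b) excludes $t=b_v-e_j$. So near any point $z$, $F$ is the minimum of the pieces active at $z$, all of which are defined near $z$.

For $R\ge0$, the function $(|y|-R)_+^2$ is twice the squared distance from $(R,y)$ to the convex cone $\{|y|\le R\}$. Its gradient is thus 4-Lipschitz, so each $\nabla Q_v$ is 6-Lipschitz.

The gradient of $P$ is locally Lipschitz, with $\|\nabla^2P\|\le6+2r|\gamma''|$ almost everywhere. By Lemma 2(a) and (6), this is at most 12 near any point where $P$ is active.

Hence $F-6|\cdot|^2$ is locally a minimum of concave functions. It is therefore locally concave, and so concave. ∎

Let $\partial F(z)$ be the convex hull of the gradients of the pieces active at $z$. Then $\partial F(z)-12z$ is the superdifferential of $F-6|\cdot|^2$. Following Lasry and Lions [13], we smooth $F$ by setting

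$$f(x)=\max_z\big\{F(z)-12|z-x|^2\big\}.$$

The maximand is strongly concave. So the maximizer $z=z(x)$ is unique, $f$ is differentiable, and

$$\nabla f(x)=24(z-x),\quad\text{where }z\text{ is the unique solution of }24(z-x)\in\partial F(z).\tag{8}$$

Let $y^\star=\gamma(\tau_o)$. It equals $\ell_h\xi_v$, where $v$ is the last child of $o$.

**Lemma 4.** The gradient of $f$ is 24-Lipschitz, and $f(0)-\inf f\le3N$. If $|\nabla f(x)|<1/4$, then the $y$-component of $x$ is within distance 1 of $y^\star$.

*Proof.* Let $x,x'$ have maximizers $z,z'$. Lemma 3 gives $\langle\nabla f(x)-\nabla f(x'),z-z'\rangle\le12|z-z'|^2$. By (8), this rearranges to $|(z-x)-(z'-x')|\le|x-x'|$, which is the Lipschitz bound.

Every piece is at least $-2N$, so $f\ge F\ge-2N$. Also $F(0)=0$ and $\partial F(0)=\{(-1,0)\}$. Thus $F(z)\le|z|+6|z|^2$, and $f(0)\le1$.

Now suppose $g=\nabla f(x)$ has $|g|<1/4$. Write $z(x)=(t,y)$ and $\alpha=(t-\tau_o)_+$. Let $\nu=(y-\gamma(t))/r$, with $\nu=0$ if $r=0$, and let $E=(1,3\nu)$.

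Assume that some terrace is active at $z(x)$. Then $P\ge-t+1$, so $\alpha^2+r^2\ge1$ and

$$\langle\nabla P,E\rangle\ge-1+2\alpha-2r+6r\ge1.$$

Consider any active terrace $Q_w$. If $\delta_w>0$, then (7) gives $|y-p_w|>2|\gamma(t)-p_w|$, and hence

$$\Big\langle\frac{y-p_w}{|y-p_w|},\nu\Big\rangle\ge\frac{|y-p_w|-|\gamma(t)-p_w|}{|y-p_w|+|\gamma(t)-p_w|}\ge\frac13.$$

Since $R_w'\le1$, we get $\langle\nabla Q_w,E\rangle\ge1-2\delta_w+2\delta_w=1$. This also holds if $\delta_w=0$. By (8), $\langle g,E\rangle\ge1$. So $|g|\ge1/\sqrt{10}$, a contradiction.

Therefore only $P$ is active, and $g=\nabla P(z(x))$. The $y$-component gives $2r<1/4$. The time component then gives $|2\alpha-1|<1/2$. Thus $t\in(\tau_o,\tau_o+1)$, where $\gamma(t)=y^\star$. Since $r<1/8$ and $|z(x)-x|<1/96$, the last claim follows. ∎

## 4. Proof of Theorem 2

### 4.1 The future is hidden

Fix a leaf $u$. Split $\xi=(\xi^-,\xi^+)$, where $\xi^-$ consists of the $\xi_v$ with $b_v\le a_u$. The variable determining $y^\star$ always belongs to $\xi^+$.

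**Lemma 5.** For each leaf $u$ there are a deterministic function $K_u\ge0$ and a measurable vector field $G_u(x,\xi^-)$ such that, for every $x$,

$$\mathbb E\big[|\nabla f(x)-G_u(x,\xi^-)|^2\,\big|\,\xi^-\big]\le K_u(x),\qquad \Pr\big(\nabla f(x)\ne G_u(x,\xi^-)\,\big|\,\xi^-\big)\le K_u(x).$$

Moreover, $\sum_uK_u(x)\le C_1$ for an absolute constant $C_1$.

*Proof.* Let $u=v_0,v_1,\dots,v_h=o$ be the chain of ancestors. The intervals $J_0=[a_u,b_u)$ and $J_j=[b_{v_{j-1}},b_{v_j})$, $1\le j\le h$, partition $[a_u,2N)$. Define

$$Z_j(\xi)=\{(t,y):t\in J_j,\ |y-\gamma(t)|\le2\rho_j\}.$$

Call the terraces with $a_v\le a_u$ *old*, and likewise the tube restricted to $t<a_u$. The remaining terraces and the rest of the tube are *new*. Since $\xi^-$ determines $\gamma$ up to time $a_u$, it determines all old pieces.

*Step 1: new pieces are active only in $\bigcup_jZ_j(\xi)$.* For $t\ge2N$ no new terrace is defined. There $P>Q_*$, because $(t-\tau_o)^2>2t+1$ and $r\ge\delta_*$.

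For $t\in J_j$, the claim for the tube is Lemma 2(a) applied to $v_j$. A new terrace defined at this time belongs to a proper descendant of $v_j$. Its level is below $j$, so Lemma 2(b) gives $r\le2\rho_j$ wherever it is active.

*Step 2: a gradient bound.* Let $\xi,\xi'$ have the same $\xi^-$, and let $z\in Z_j(\xi)\cup Z_j(\xi')$. We claim that all elements of $\partial F_\xi(z)$ and $\partial F_{\xi'}(z)$ have norm at most $13\rho_j$.

The terraces of the proper ancestors of $v_j$ are old, hence common to both instances. They have gradient $(1,0)$ at $z$, by Lemma 2(c) applied to the instance whose $Z_j$ contains $z$. Every other active piece is the tube or a terrace of level at most $j$, so Lemma 2(a,b) applies.

*Step 3: comparing two instances.* Fix $x=(t,y)$. Let $H_0$ be the indicator of $|t-a_u|\le2k_0$. For $j\ge1$, let $H_j(\xi)$ be the indicator of $\operatorname{dist}(x,Z_j(\xi))<\rho_j$. Suppose that $\xi'$ has the same $\xi^-$ as $\xi$, and that $H_j(\xi')=0$ for all $j\ge1$. We claim that

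$$|\nabla f_\xi(x)-\nabla f_{\xi'}(x)|\le26\max_{0\le j\le h}\rho_jH_j(\xi).\tag{9}$$

Suppose the gradients differ, so that the maximizers $z,z'$ differ. Then $z\in Z_j(\xi)\cup Z_j(\xi')$ for some $j$. Otherwise Step 1 would give $\partial F_\xi(z)=\partial F_{\xi'}(z)$, and (8) would force $z'=z$.

Step 2 now gives $|\nabla f_\xi(x)|\le13\rho_j$. So $|x-z|<\rho_j$, which forces $H_j(\xi)=1$. The same argument applied to $z'$ gives $|\nabla f_{\xi'}(x)|\le13\rho_{j'}$ for some $j'$ with $H_{j'}(\xi)=1$. This proves (9).

*Step 4: hitting probabilities.* We claim that for $j\ge1$,

$$\Pr(H_j=1\mid\xi^-)\le\pi_j\,\mathbf 1\{|t-a_u|\le2k_j\},\qquad \pi_j:=(10\rho_j/\ell_j)^{19}=10^{19}k_j^{-19/8}.\tag{10}$$

The event is empty unless some $t'\in J_j$ has $|t-t'|<\rho_j$, and in that case $|t-a_u|\le2k_j$. Fix one such $t'$ deterministically. Since $\gamma$ is 1-Lipschitz, $H_j=1$ implies $|y-\gamma(t')|\le5\rho_j$.

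Let $v$ be the last child of $v_j$ with $b_v\le t'$. Let $w$ be its next sibling, or $w=v_j$ if there is none. Both $\xi_v$ and $\xi_w$ belong to $\xi^+$. By construction,

$$\gamma(t')=(1-\phi)(q_v+U)+\phi\,q_w$$

for a deterministic $\phi\in[0,1]$. Here $U=0$ if $w=v_j$, and otherwise $U$ depends only on the variables of proper descendants of $w$.

The entries of $v_j$ and of its parent are determined by $\xi^-$. So one of $\xi_v,\xi_w$ enters $\gamma(t')$ with a deterministic scalar coefficient of at least $\ell_j/2$. Given all the other variables, $\gamma(t')$ is uniform on a ball of radius at least $\ell_j/2$. Comparing volumes proves (10).

*Step 5: conclusion.* For large $N_0$ we have $\sum_{j\ge1}\pi_j<1$. We may therefore define

$$G_u(x,\xi^-)=\mathbb E[\nabla f(x)\mid\xi^-,\ H_1=\dots=H_h=0].$$

Averaging (9) over $\xi'$ gives $|\nabla f(x)-G_u|\le26\max_j\rho_jH_j$. Put $\pi_0=1$. By (10), both required inequalities hold with

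$$K_u(x)=26^2\sum_{j=0}^h\rho_j^2\pi_j\,\mathbf 1\{|t-a_u|\le2k_j\}.$$

At most $5k_j$ leaves satisfy $|t-a_u|\le2k_j$, and $\rho_j^2=k_j^{5/4}$. Hence

$$\sum_uK_u(x)\le C\Big(k_0^{9/4}+\sum_{j\ge1}k_j^{-1/8}\Big)\le C_1.\qquad∎$$

### 4.2 The information bound

We now average over the point at which the path is cut, in the spirit of Aaronson's adversary argument for local search [14].

**Lemma 6.** Let $B=\max(1,\sigma^2)/16$ and $T\le nB/(8C_1)$. Every algorithm making $T$ queries to $\nabla f(x)+\mathcal N(0,\sigma^2I)$ satisfies $\mathbb E|\nabla f(\hat x)|\ge1/8$.

*Proof.* By conditioning on its internal randomness, we may assume that the algorithm is deterministic. Its queries $x_1,\dots,x_T$ satisfy $\sum_u\sum_kK_u(x_k)\le C_1T$. By averaging and Markov's inequality, some leaf $u$ has

$$\Pr\Big(\sum_kK_u(x_k)>B\Big)\le\frac{C_1T}{nB}\le\frac18.$$

Fix this leaf. Modify the algorithm so that it halts and outputs 0 instead of making a query that would bring this sum above $B$. The modification changes the output with probability at most $1/8$.

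Let $\mathbb P$ be the joint law of $\xi$ and the modified algorithm's transcript. Let $\mathbb Q$ be the corresponding law when the oracle is $G_u(x,\xi^-)+\mathcal N(0,\sigma^2I)$. Under $\mathbb Q$, the pair consisting of $\xi^-$ and the transcript is independent of $\xi^+$. So Lemma 5 applies to each query under $\mathbb Q$. Also, the $y$-component $\hat y$ of the output satisfies

$$\mathbb Q(|\hat y-y^\star|\le1)\le\ell_h^{-19}\le1/8.$$

In what follows, sums run over the queries actually made.

If $\sigma\le1$, couple the two runs using the same $\xi$ and the same noise. They agree unless $\nabla f\ne G_u$ at some query of the $\mathbb Q$-run. Thus

$$\mathrm{TV}(\mathbb P,\mathbb Q)\le\mathbb E_{\mathbb Q}\sum_kK_u(x_k)\le B=\frac1{16}.$$

If $\sigma>1$, the chain rule for relative entropy gives

$$\mathrm{KL}(\mathbb Q\,\|\,\mathbb P)=\frac1{2\sigma^2}\mathbb E_{\mathbb Q}\sum_k|\nabla f(x_k)-G_u(x_k,\xi^-)|^2\le\frac B{2\sigma^2}=\frac1{32}.$$

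Pinsker's inequality then gives $\mathrm{TV}(\mathbb P,\mathbb Q)\le1/8$.

In either case, the original algorithm achieves $|\hat y-y^\star|\le1$ with probability at most $3/8$. By Lemma 4, $\mathbb E|\nabla f(\hat x)|\ge\frac58\cdot\frac14\ge\frac18$. ∎

### 4.3 Rescaling

For $\varepsilon>0$, take $N=L\Delta/(72\varepsilon^2)$ and

$$\tilde f(x)=\frac{24\varepsilon^2}L\,f\Big(\frac{Lx}{24\varepsilon}\Big).$$

By Lemma 4, $\tilde f$ has $L$-Lipschitz gradient and initial gap at most $\Delta$. Its gradients are $\varepsilon$ times those of $f$, so noise level $\sigma$ for $\tilde f$ corresponds to noise level $\sigma/\varepsilon$ for $f$. By Lemma 6 and (5), $\mathbb E|\nabla\tilde f(\hat x)|\ge\varepsilon/8$ provided that

$$N\ge N_0^{5/4}\qquad\text{and}\qquad T\le cN\max(1,\sigma^2/\varepsilon^2).$$

Both conditions hold when $\varepsilon$ is a sufficiently small absolute multiple of the minimum in Theorem 2. ∎

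## 5. Proof of Theorem 3

The upper bound follows from Theorem 1(b) with $\theta=0$, by returning a uniformly random iterate.

For the lower bound we take a direct sum and divide the initial gap among the summands, as in [3]. Choose disjoint 20-element sets $I\subset\{1,\dots,d\}$, and put

$$L_I=\min_{i\in I}L_i,\qquad \sigma_I=\min_{i\in I}\sigma_i,\qquad \Lambda'=\sum_IL_I,\qquad S'=\sum_I(L_I\sigma_I^2)^{1/3}.$$

Given $\Delta_I\ge0$ with sum $\Delta$, draw independent functions $f_I$ from Theorem 2 with parameters $(L_I,\Delta_I,\sigma_I,T)$. Take $f_I=0$ if $\Delta_I=0$. Let $f(x)=\sum_If_I(x_I)$, and add independent $\mathcal N(0,\sigma_I^2)$ noise to the gradient coordinates in $I$. Then (A1) and (A2) hold.

Any algorithm for $f$ yields an algorithm for $f_I$, by simulating the other summands. Since $\|\nabla f\|_1\ge\sum_I\|\nabla f_I\|_2$, Theorem 2 gives

$$\mathcal R_T\ge c\sum_I\min\Big\{\sqrt{L_I\Delta_I},\ \Big(\frac{\sigma_I^2L_I\Delta_I}T\Big)^{1/4}+\sqrt{\frac{L_I\Delta_I}T}\Big\}.$$

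Choosing $\Delta_I=\Delta L_I/\Lambda'$ gives $\mathcal R_T\ge c\sqrt{\Lambda'\Delta/T}$.

If $S'>0$, choose instead $\Delta_I=\Delta(L_I\sigma_I^2)^{1/3}/S'$. We have $S'\le S$ and $\sigma_I/L_I\le\max_i\sigma_i/L_i$. So the hypothesis on $T$ implies $\sigma_I^2/T\le L_I\Delta_I$, and therefore

$$\mathcal R_T\ge c\sum_I\Big(\frac{\sigma_I^2L_I\Delta_I}T\Big)^{1/4}=c\Big(\frac{S'^3\Delta}T\Big)^{1/4}.$$

It remains to choose the sets so that $\Lambda'\ge c\Lambda$ and $S'\ge cS$.

In case 1, sort the $\sigma_i$ in decreasing order and take consecutive sets of 20 indices. Then $\Lambda'\ge\Lambda/40$ and

$$S'=L^{1/3}\sum_{j\le d/20}\sigma_{20j}^{2/3}\ge\frac{L^{1/3}}{20}\sum_{i\ge20}\sigma_i^{2/3}\ge\frac S{400}.$$

In case 2, pack each group with disjoint 20-element sets covering at least half of it. Then $\Lambda'\ge\Lambda/80$ and $S'\ge S/80$. ∎
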